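\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}

\title[Surjectivity over Non-amenable Groups]
{The Surjectivity Problem for Cellular Automata over Non-amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated non-amenable group. We show that surjectivity of cellular automata over $G$ is decidable if and only if $G$ is virtually free. This settles, for non-amenable groups, the surjectivity part of a question of Ceccherini-Silberstein, Coornaert, Fiorenzi and Schupp. Undecidability persists when either the neighbourhood or the alphabet is fixed.

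The method applies to every non-amenable graph of bounded degree and unbounded tree-width. In particular, surjectivity is undecidable for cellular automata in the hyperbolic plane, which answers a question of Margenstern.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the problem of deciding, from its local rule, whether a cellular automaton over a finitely generated group $G$ is surjective. The problem is decidable for $G=\ZZ$ \cite{AP} and, more generally, for virtually free groups \cite{MS}. Kari \cite{Ka} proved that it is undecidable for $G=\ZZ^2$. Ceccherini-Silberstein, Coornaert, Fiorenzi and Schupp \cite{CCFS} asked whether surjectivity, injectivity or bijectivity can be decidable over a finitely generated group which is not virtually free.

We answer the question about surjectivity for all non-amenable groups: the problem is decidable only if $G$ is virtually free. The group need not be finitely presented, and nothing is assumed about its subgroups or its word problem. If the input and output alphabets are allowed to differ, then the same classification holds for amenable groups as well.

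Kari's proof relies on plane-filling tile sets and on the Garden of Eden theorem, which identifies surjectivity with pre-injectivity. That theorem holds for amenable groups \cite{CMS}, but both of its implications fail over every non-amenable group \cite{Ba,BK}. For this reason Margenstern \cite{Ma}, who proved that injectivity is undecidable in the hyperbolic plane, left surjectivity open. Barbieri and Bitar \cite{BB} have recently obtained undecidability results for cellular automata over groups which have an undecidable domino problem and a suitable space-filling tile set. Over an arbitrary group which is not virtually free, it is known that monadic second order logic is undecidable \cite{KL}, and Theyssier \cite{The} deduced that some fixed first order property of cellular automata is undecidable. Our result says that, in the non-amenable case, surjectivity is such a property.

The proof does not use the domino problem. A configuration is read as the description of a halting computation, and a preimage as evidence that the description is faulty. A parity count shows that a correct description has no preimage. The evidence takes up space, and this space is supplied by a paradoxical decomposition.

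Section \ref{statement} contains the definitions and the main statements, and Section \ref{proof} the construction. Fixed alphabets are treated in Section \ref{fixed}, and the hyperbolic plane in Section \ref{hyperbolic}.

\section{The Surjectivity Problem}\label{statement}

Let $G$ be a group with a finite symmetric generating set $S$, where $1\notin S$. The Cayley graph has vertex set $G$ and edges $\{g,gs\}$, $s\in S$. An {\it alphabet} is a nonempty finite set. If $A$ and $B$ are alphabets, a {\it cellular automaton} $\tau:A^G\to B^G$ is a map of the form
\[
\tau(x)(g)=f\bigl(x(gw_1),\dots,x(gw_k)\bigr).
\]
It is given to an algorithm by the words $w_1,\dots,w_k$ in $S$ and the table of $f:A^k\to B$. The {\it surjectivity problem} for $G$ asks whether a given cellular automaton with $A=B$ is surjective.

It is useful to work on more general graphs. Let $X$ be a connected simple graph whose degrees are at most $\Delta<\infty$. The vertex set is also denoted by $X$. An {\it isotropic automaton} is a map $\tau:A^X\to B^X$ such that $\tau(x)(v)$ is a function of $x(v)$ and of the multiset of values of $x$ at the neighbours of $v$. It is given by the finite table of this function. On a Cayley graph, an isotropic automaton is a cellular automaton which reads only the sites $g$ and $gs$, $s\in S$.

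For $F\subset X$, let $F^+$ consist of the vertices of $F$ and their neighbours. The graph $X$ is {\it non-amenable} if there is $\lambda>1$ such that
\begin{equation}\label{expansion}
|F^+|\ge\lambda|F|\qquad\text{for all finite } F\subset X.
\end{equation}
By F\o lner's criterion, the Cayley graph of a non-amenable group is non-amenable. We say that $X$ has {\it unbounded tree-width} if the tree-widths of its finite subgraphs are unbounded. Two known results about this notion are needed.
\begin{itemize}
\item[{\bf (W1)}] If $G$ is not virtually free, then its Cayley graph has unbounded tree-width. This is due to Kuske and Lohrey \cite{KL}; the passage to finite subgraphs is the compactness theorem for tree-width \cite{Tho}.
\item[{\bf (W2)}] A graph of unbounded tree-width has every finite square grid as a minor \cite{RS}. It therefore contains a subdivision of every finite subgraph of the square grid which has maximum degree at most $3$ \cite[Section 1.7]{Di}.
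\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a finitely generated non-amenable group. The surjectivity problem for $G$ is decidable if and only if $G$ is virtually free. If $G$ is not virtually free, the problem remains undecidable under either of the following restrictions.
\begin{itemize}
\item[(1)] The automata are isotropic on a prescribed Cayley graph of $G$.
\item[(2)] The alphabet is a prescribed set with at least two elements.
\end{itemize}
\end{theorem}

Decidability for virtually free groups is the theorem of Muller and Schupp \cite{MS}, \cite[Theorem 5.6]{CCFS}. Statement (2) is proved in Section \ref{fixed}. Statement (1) follows from {\bf (W1)} and the next result, in which Turing machines are started on the empty tape.

\begin{theorem}\label{graphs}
Let $X$ be a connected non-amenable graph of bounded degree and unbounded tree-width. From a Turing machine $M$ one can compute an alphabet $A$ and an isotropic automaton $\tau_M:A^X\to A^X$ which is surjective if and only if $M$ does not halt.
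\end{theorem}

\begin{remark}
By compactness, a cellular automaton fails to be surjective exactly when some finite pattern has no preimage. Suppose that $G$ is non-amenable, is not virtually free, and has decidable word problem. Then such patterns can be recognized, so non-surjectivity is $\Sigma^0_1$-complete. It also follows that no computable function of the local rule bounds the diameter of the smallest such pattern.
\end{remark}

\begin{corollary}
The surjectivity problem is undecidable for every hyperbolic group which is not virtually free, for every infinite discrete group with property (T), and for every finitely generated non-amenable torsion group.
\end{corollary}

\begin{proof}
An amenable hyperbolic group is virtually cyclic. An infinite discrete group with property (T) is finitely generated and non-amenable. An infinite virtually free group has a subgroup of finite index which maps onto $\ZZ$, so it neither has property (T) nor is a torsion group. Thus Theorem \ref{main} applies in each case.
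\end{proof}

\section{Proof of Theorem \ref{graphs}}\label{proof}

Fix a Turing machine $M$. After an effective modification, which does not affect whether it halts, we may assume the following.
\begin{itemize}
\item[{\bf (M1)}] The tape is indexed by $\NN=\{0,1,\dots\}$. Cell $0$ holds an end marker $\#$, which occurs nowhere else. The head starts at cell $1$ and never visits cell $0$.
\item[{\bf (M2)}] If $M$ halts, its configuration is constant from then on. If it does not halt, no configuration is repeated. (Let $M$ count its steps.)
\end{itemize}
Write the configuration at time $j$ as a sequence $\gamma_j\in Q^\NN$, where the finite set $Q$ consists of the tape symbols and the pairs (state, tape symbol). Then $\gamma_0=(\#,q_0,\square,\square,\dots)$, where $\square$ is the blank and $q_0$ is the initial state on a blank cell. There is a map $\delta:Q^3\to Q$, computable from $M$, such that
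\[
\gamma_{j+1}(i+1)=\delta\bigl(\gamma_j(i),\gamma_j(i+1),\gamma_j(i+2)\bigr).
\]

We use a version of Wang's encoding of computations by tiles \cite{Wa}. Let $T$ be the set of $(a,b,c,\epsilon)\in Q^3\times\{0,1\}$ such that $c=\square$ if $\epsilon=1$, and let $t_0=(\#,q_0,\square,1)$. Define $\cR_1,\cR_2\subset T\times T$ as follows. The pair $\bigl((a,b,c,\epsilon),(a',b',c',\epsilon')\bigr)$ belongs
\begin{itemize}
\item to $\cR_1$ if $a'=b$, $b'=c$ and $\epsilon'=\epsilon$;
\item to $\cR_2$ if $b'=\delta(a,b,c)$, $\epsilon'=0$, and $a=\#$ implies $a'=\#$.
\end{itemize}

\begin{definition}
A {\it model} is a finite set $Z$ with two commuting maps $E_1,E_2:Z\to Z$ and a map $t:Z\to T$, such that $(t(z),t(E_dz))\in\cR_d$ for all $z\in Z$ and $d=1,2$.
\end{definition}

\begin{lemma}\label{models}
{\it (a)} If $t$ takes the value $t_0$ in some model, then $M$ halts.

{\it (b)} If $M$ halts, then for some $n\ge1$ there is a model on $\{0,\dots,n\}^2$, with
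\[
E_1(i,j)=(\min(i+1,n),j),\qquad E_2(i,j)=(i,\min(j+1,n)),
\]
in which $t$ takes the value $t_0$ exactly once.
\end{lemma}

\begin{proof}
(a) Let $t(z)=t_0$ and put $t_{ij}=t(E_1^iE_2^jz)$ for $i,j\in\NN$. Then $(t_{ij},t_{i+1,j})\in\cR_1$ and, since the maps commute, $(t_{ij},t_{i,j+1})\in\cR_2$. The first relation shows that
\[
t_{ij}=\bigl(s_j(i),s_j(i+1),s_j(i+2),\epsilon_j\bigr)
\]
for some $s_j\in Q^\NN$ and $\epsilon_j\in\{0,1\}$. Since $t_{00}=t_0$, we have $\epsilon_0=1$ and hence $s_0=\gamma_0$. The second relation now gives $s_j=\gamma_j$ for all $j$, by induction. As $Z$ is finite, $E_2^jz=E_2^kz$ for some $j<k$. Thus $\gamma_j=\gamma_k$, and $M$ halts by {\bf (M2)}.

(b) For $i,j\in\NN$ put $t(i,j)=(\gamma_j(i),\gamma_j(i+1),\gamma_j(i+2),\epsilon_j)$, where $\epsilon_0=1$ and $\epsilon_j=0$ for $j>0$. Horizontally and vertically consecutive values lie in $\cR_1$ and $\cR_2$ respectively, and $t_0$ occurs only at $(0,0)$. Choose $n$ larger than the halting time, and such that $\gamma_j(i)=\square$ for all $j$ and all $i\ge n$. Then $t(n+1,j)=t(n,j)$ and $t(i,n+1)=t(i,n)$, so the restriction of $t$ is the required model.
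\end{proof}

When a model is drawn in $X$, each step of $E_d$ becomes a path of uncontrolled length. The next definition describes such drawings.

\begin{definition}
A {\it network} is a set $P$ with two finite-to-one maps $p_1,p_2:P\to P$ and a map $t:P\to T\sqcup\{*\}$. A point $v$ is a {\it node} if $t(v)\in T$, and an {\it origin} if $t(v)=t_0$. For $v\in P$, let $E_dv$ be the first node in the sequence $p_dv,p_d^2v,\dots$, if there is one.

The {\it components} of the network are those of the locally finite multigraph which has an edge $(v,d)$ joining $v$ to $p_dv$ whenever $p_dv\ne v$. An {\it obstruction} is a finite component $C$, with an odd number of origins, such that $E_1$ and $E_2$ are defined at every node of $C$ and, together with $t$, make the set of these nodes into a model.
\end{definition}

By Lemma \ref{models}(a), an obstruction can exist only if $M$ halts. The converse holds inside any graph of unbounded tree-width.

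\begin{lemma}\label{wall}
Suppose that $M$ halts, and let $Y$ be a graph of unbounded tree-width. There is a network on a finite set $P\subset Y$ which is itself an obstruction, and in which $p_dv$ is always equal or adjacent to $v$.
\end{lemma}

\begin{proof}
Take $n$ as in Lemma \ref{models}(b). On $\{0,\dots,2n+1\}\times\{0,\dots,n\}$, retain all horizontal edges of the square grid, and retain the vertical edge from $(a,j)$ to $(a,j+1)$ only if $a\equiv j\pmod 2$. The resulting graph has maximum degree at most $3$. For each $i$, the vertices with first coordinate $2i$ or $2i+1$ span a path, which visits $(2i,0),\dots,(2i,n)$ in this order.

By {\bf (W2)}, $Y$ contains a subdivision of this graph. Let $v_{ij}$ be the vertex corresponding to $(2i,j)$. We obtain pairwise disjoint {\it rows}, the $j$th being a path from $v_{0j}$ to $v_{nj}$ through the vertices $v_{ij}$ in order. We also obtain pairwise disjoint {\it columns}, the $i$th being a path from $v_{i0}$ to $v_{in}$ through the vertices $v_{ij}$ in order. Let $P$ be the union of the rows and columns.

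If $v$ lies on a row and is not its last vertex, let $p_1v$ be the next vertex of that row. Otherwise let $p_1v=v$. Define $p_2$ in the same way from the columns. Give $v_{ij}$ the label of $(i,j)$ in the model, and give all other points the label $*$. This network has one component, and its nodes form a copy of the model.
\end{proof}

The main step is to show that the absence of obstructions can be certified by local conditions. Consider a network $P$ and a function $f$ on its nodes, with values in a set $F$. A function $f':P\to F$ is a {\it $d$-transport} of $f$ if, for every $v\in P$,
\begin{equation}\label{transport}
f'(v)=\begin{cases} f(p_dv)&\text{if $p_dv$ is a node},\\ f'(p_dv)&\text{otherwise}.\end{cases}
\end{equation}
Any $d$-transport satisfies $f'(v)=f(E_dv)$ wherever $E_dv$ is defined. Conversely, given $a\in F$, the function which equals $f(E_dv)$ where $E_dv$ is defined, and equals $a$ elsewhere, is a $d$-transport. We call it the transport with {\it default value} $a$. A transport of a function on $P$ means a transport of its restriction to the nodes.

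For a pair $e=(e_1,e_2)$ of functions $P\to\FF_2$, put
\begin{equation}\label{boundary}
\partial e(v)=\sum_{d=1}^2\Bigl(e_d(v)+\sum_{u\ne v,\ p_du=v}e_d(u)\Bigr).
\end{equation}

\begin{definition}
Let $D=T^2\times\FF_2^7$, and write a map $c:P\to D$ as
\[
c=(t_1,t_2,b,b_1,b_2,b_{12},b_{21},e_1,e_2).
\]
A node $v$ is an {\it alarm} if $b_{12}(v)\ne b_{21}(v)$, or if $(t(v),t_d(v))\notin\cR_d$ for some $d$. The map $c$ is a {\it certificate} if the following conditions hold.
\begin{itemize}
\item[{\bf (C1)}] For $d=1,2$, the functions $t_d$ and $b_d$ are $d$-transports of $t$ and $b$. Also $b_{12}$ is a $1$-transport of $b_2$, and $b_{21}$ is a $2$-transport of $b_1$.
\item[{\bf (C2)}] If $p_dv=v$, then $e_d(v)=0$.
\item[{\bf (C3)}] If $v$ is not an alarm, then $\partial e(v)=1$ if and only if $v$ is an origin.
\end{itemize}
By means of (\ref{transport}), each of these is regarded as a condition at every point $v\in P$.
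\end{definition}

A pair $e$ satisfying {\bf (C2)} is the same thing as a set of edges of the multigraph, and $\partial e(v)$ is then the degree of $v$ in this set, modulo $2$.

\begin{lemma}\label{parity}
Let $C$ be a component and let $O\subset C$. Suppose that $C$ is infinite, or that $C$ is finite and $|O|$ is even. Then there is a pair $e$ on $C$ which satisfies {\bf (C2)} and $\partial e={\bf 1}_O$.
\end{lemma}

\begin{proof}
The edges of a path from $u$ to $v$ give $\partial e={\bf 1}_{\{u\}}+{\bf 1}_{\{v\}}$. If $C$ is finite, join the points of $O$ in pairs and add the paths modulo $2$. If $C$ is infinite and $F\subset C$ is finite, join each point of $O\cap F$ to a point outside $F$. The sum of these paths satisfies the required equation on $F$. The equation at a given point involves only finitely many unknowns, so compactness gives a solution on all of $C$.
\end{proof}

\begin{proposition}\label{certificate}
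A network has a certificate if and only if none of its components is an obstruction.
\end{proposition}

\begin{proof}
Suppose that $c$ is a certificate and that $C$ is an obstruction. At each node $v\in C$, condition {\bf (C1)} gives
\[
t_d(v)=t(E_dv),\qquad b_{12}(v)=b(E_2E_1v)=b(E_1E_2v)=b_{21}(v).
\]
Hence $C$ contains no alarm. By {\bf (C3)}, $\sum_{v\in C}\partial e(v)$ is the number of origins in $C$ modulo $2$, which is $1$. But this sum counts every edge twice, so it is $0$, a contradiction.

Conversely, suppose that there is no obstruction. The conditions on different components are independent, so it is enough to construct $c$ on one component $C$. Let $O$ be its set of origins. If $C$ is infinite or $|O|$ is even, take $b=0$, choose any transports, and choose $e$ with $\partial e={\bf 1}_O$ by Lemma \ref{parity}.

It remains to treat a finite component with $|O|$ odd. Since $C$ is not an obstruction, one of the following cases occurs. In each case we satisfy {\bf (C1)} in such a way that the node $v$ is an alarm. Transports which are not specified may be chosen arbitrarily.
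\begin{itemize}
\item[(i)] $E_dv$ is undefined for some node $v$ and some $d$. By symmetry, let $d=1$. Take $b=b_1=b_2=b_{21}=0$, and let $b_{12}$ be the $1$-transport of $0$ with default value $1$. Then $b_{12}(v)=1\ne b_{21}(v)$.
\item[(ii)] Both maps are defined on all nodes, and $(t(v),t(E_dv))\notin\cR_d$ for some node $v$ and some $d$. Take $b=0$. Necessarily $t_d(v)=t(E_dv)$.
\item[(iii)] Both maps are defined on all nodes, and $E_2E_1v\ne E_1E_2v$ for some node $v$. Let $b$ be the characteristic function of $\{E_2E_1v\}$. Then $b_{12}(v)=1$ and $b_{21}(v)=0$.
\end{itemize}
The function ${\bf 1}_O+{\bf 1}_{\{v\}}$ has support of even size, so it equals $\partial e$ for some $e$ satisfying {\bf (C2)}. Since $v$ is an alarm, {\bf (C3)} holds.
\end{proof}

We now turn to the graph $X$ of Theorem \ref{graphs}. Let $K$ be a set of $\Delta^2+1$ colours. Greedy colouring gives a map $\kappa:X\to K$ under which distinct vertices at distance at most $2$ have different colours. This map will be used to construct configurations, but the local rules do not depend on it.

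\begin{proposition}\label{twoalphabets}
From $M$ one can compute alphabets $U$, $B$ and an isotropic automaton $\sigma:U^X\to B^X$ which is surjective if and only if $M$ does not halt.
\end{proposition}

\begin{proof}
Let
\[
B=\{0,\bot\}\sqcup\bigl(K^3\times(T\sqcup\{*\})\bigr),\qquad U=B\times D.
\]
Each $y\in B^X$ determines a network on the set $P(y)$ of vertices where $y$ is neither $0$ nor $\bot$. For $v\in P(y)$, write $y(v)=(k(v),k_1(v),k_2(v),t(v))$. If $v$ has exactly one neighbour $u\in P(y)$ with $k(u)=k_d(v)$, let $p_dv=u$. Otherwise let $p_dv=v$.

Let {\bf (C3$'$)} be condition {\bf (C3)}, with the inner sum in (\ref{boundary}) taken instead over all neighbours $u\in P(y)$ of $v$ such that $k_d(u)=k(v)$. Such a neighbour has $p_du=v$ or $p_du=u$. Therefore {\bf (C3$'$)} is equivalent to {\bf (C3)} whenever {\bf (C2)} holds throughout $P(y)$. For $(y,c)\in B^X\times D^X$, define
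\[
\sigma(y,c)(v)=\begin{cases}\bot&\text{if $v\in P(y)$ and {\bf (C1)}, {\bf (C2)} or {\bf (C3$'$)} fails at $v$},\\ y(v)&\text{otherwise}.\end{cases}
\]
These conditions involve only the state at $v$ and the multiset of neighbouring states. Thus $\sigma$ is isotropic, and its table is computable from $M$ and $\Delta$.

Suppose that $M$ does not halt, and let $y\in B^X$. The network $P(y)$ has no obstruction, so it has a certificate $c$. Extend $c$ arbitrarily to $X$. Then $\sigma(y,c)=y$.

Suppose that $M$ halts, and let $P\subset X$ be given by Lemma \ref{wall}. Put
\[
y^*(v)=\bigl(\kappa(v),\kappa(p_1v),\kappa(p_2v),t(v)\bigr)\qquad(v\in P),
\]
and $y^*=0$ outside $P$. By the choice of $\kappa$, the network determined by $y^*$ is $P$. Assume that $\sigma(y,c)=y^*$. Since $\bot$ does not occur in $y^*$, no condition fails at any vertex. Hence $y=y^*$, and $c$ restricts to a certificate for $P$. This contradicts Proposition \ref{certificate}.
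\end{proof}

Non-amenability has not yet been used. Its role is to remove the discrepancy between the sizes of $U$ and $B$. That a full shift can map onto a larger one was discovered by Ornstein and Weiss \cite{OW} for free groups. The device of storing a paradoxical decomposition in the input configuration is taken from Bartholdi \cite{Ba}.

\begin{lemma}\label{room}
From an integer $m\ge1$ one can compute alphabets $V$, $W$ with $|W|=m|V|$, and a surjective isotropic automaton $\pi:V^X\to W^X$.
\end{lemma}

\begin{proof}
Fix an integer $N$ with $N\lambda\ge N+1$, and write $[N]=\{1,\dots,N\}$. By (\ref{expansion}), $|F^+\times[N]|\ge|F\times[N+1]|$ for every finite $F\subset X$. Hall's marriage theorem for locally finite bipartite graphs gives an injection
\[
\iota:X\times[N+1]\longrightarrow X\times[N]
\]
such that $\iota(v,i)\in\{v\}^+\times[N]$ for all $v$ and $i$.

Let $H=K\times(K\times[N])^{N+1}$, let $\Sigma$ be a set with $m|H|$ elements, and put
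\[
V=H\times\Sigma^N,\qquad W=\Sigma^{N+1}.
\]
Then $|W|=m|V|$. A letter of $V$ consists of a colour, $N+1$ {\it addresses} in $K\times[N]$, and $N$ {\it registers} with values in $\Sigma$. The $i$th coordinate of $\pi(x)(v)$ is defined as follows. Let $(k,j)$ be the $i$th address at $v$. If exactly one vertex of $\{v\}^+$ has colour $k$, take the content of its $j$th register. Otherwise take a fixed element of $\Sigma$. This rule is isotropic.

Let $y\in W^X$. Give each vertex $v$ the colour $\kappa(v)$. Whenever $\iota(v,i)=(u,j)$, let the $i$th address at $v$ be $(\kappa(u),j)$, and place the $i$th coordinate of $y(v)$ in the $j$th register at $u$. No register is used twice, because $\iota$ is injective. Filling the unused registers arbitrarily gives a preimage of $y$.
\end{proof}

To complete the proof of Theorem \ref{graphs}, take $\sigma$ from Proposition \ref{twoalphabets}, and take $\pi$ from Lemma \ref{room} with $m=|U|$. Let $A=B\times W$. Then $|A|\ge|W|=|U\times V|$, so there is a surjection $q:A\to U\times V$. Applying $q$ at each vertex, define
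\[
\tau_M=(\sigma\times\pi)\circ q:\ A^X\longrightarrow U^X\times V^X\longrightarrow B^X\times W^X=A^X.
\]
This automaton is isotropic, and its table is computable from $M$, $\Delta$ and $N$. Its image is $\sigma(U^X)\times W^X$. It is therefore surjective if and only if $M$ does not halt. \qed

\section{Further results for fixed alphabets}\label{fixed}

In Section \ref{proof} the alphabet grows with $M$. Here the alphabets are prescribed and the neighbourhood grows instead. The case $A=B$ of the following result is statement (2) of Theorem \ref{main}.

\begin{theorem}\label{fixedtheorem}
Let $G$ be a finitely generated group which is not virtually free, and let $A$, $B$ be alphabets with at least two elements each. Suppose that $|A|>|B|$, or that $G$ is non-amenable. Then it is undecidable whether a given cellular automaton $A^G\to B^G$ is surjective.
\end{theorem}

Throughout this section, $G$ is not virtually free, and both alphabets contain letters named $0$ and $1$. We begin with a standard property of tree-width.

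\begin{lemma}\label{coarse}
Let $X$, $Y$ be graphs of bounded degree. Suppose that $\phi:X\to Y$ has fibres of bounded size and sends adjacent vertices to vertices at distance at most $\ell$. If $X$ has unbounded tree-width, then so does $Y$.
\end{lemma}

\begin{proof}
Let $F\subset X$ be finite. For $v\in F$, let $N_v$ be the ball of radius $\ell$ about $\phi(v)$. Given a tree-decomposition of the subgraph spanned by $\bigcup_{v\in F}N_v$, replace each bag $\beta$ by $\{v\in F:N_v\cap\beta\ne\emptyset\}$. The new bags containing $v$ form a subtree, since $N_v$ is connected. If $u,v\in F$ are adjacent, then $\phi(u)\in N_u\cap N_v$, so some new bag contains both. We obtain a tree-decomposition of the subgraph spanned by $F$, and the bags have grown by at most a factor independent of $F$.
\end{proof}

Let $S_r$ be the ball of radius $r$ about $1$ in the Cayley graph. Choose a connected set $J\supset S\cup\{1\}$ whose cardinality is prime. The group $\{g:gJ=J\}$ acts freely on $J$. If it were nontrivial, it would equal $J$, and $G$ would be finite. It is therefore trivial.

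Fix $k$ with $J\subset S_k$. For $r>k+1$, let $L_r$ be a maximal set of pairwise non-adjacent elements of $S_r\setminus S_{k+1}$. Then $|L_r|\ge(|S_r|-|S_{k+1}|)/(|S|+1)$. Groups of linear growth are virtually cyclic \cite{Ju}, so
\begin{equation}\label{growth}
\sup_r\,|L_r|/r=\infty,\qquad\text{whereas}\qquad\log|S_r|=O(r).
\end{equation}
Call a subset of $G$ {\it $r$-sparse} if its distinct points are at distance greater than $2r+1$. A maximal $r$-sparse set is an {\it $r$-net}. Every element of $G$ lies within distance $2r+1$ of any $r$-net.

\begin{lemma}\label{markers}
Let $Y$ be $r$-sparse. Suppose that a configuration $x$ equals $1$ on $YJ$ and equals $0$ outside $Y(J\cup L_r)$. Then $x$ is identically $1$ on $gJ$ if and only if $g\in Y$. Moreover $x$ is not identically $1$ on any ball $gS_r$.
\end{lemma}

\begin{proof}
The balls $hS_r$, $h\in Y$, are disjoint and mutually non-adjacent. The components of the set where $x\ne0$ are therefore the sets $hJ$, $h\in Y$, together with some single points. If $x=1$ on the connected set $gJ$, then $gJ=hJ$ for some $h\in Y$, and so $g=h$. A ball $gS_r$ is connected and has more than $|J|$ elements.
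\end{proof}

\begin{proposition}\label{larger}
The conclusion of Theorem \ref{fixedtheorem} holds if $|A|>|B|$.
\end{proposition}

\begin{proof}
Choose a surjection $q:A\to B$ which sends two distinct letters $a_0,a_1$ to $0$. For $x\in A^G$, write $y=q\circ x$.

Suppose first that $G$ has undecidable word problem. For a word $w$, let $\tau_w(x)(g)$ be $y(g)$ if $y(g)=y(gw)$, and $0$ otherwise. If $w=1$ in $G$, then $\tau_w$ is surjective. If $w\ne1$ and $\tau_w(x)=1$ on $G\setminus\{1\}$, then $y=1$ on $G\setminus\{1\}$ and $y(1)=y(w^{-1})=1$. This forces $\tau_w(x)(1)=1$, so $\tau_w$ is not surjective. Hence surjectivity is undecidable.

Suppose now that the word problem is decidable, so that the balls $S_r$ and sets $L_r$ can be computed. Let $M$ be a Turing machine, with $T$ and $D$ as in Section \ref{proof}. By (\ref{growth}), we can find $r$ and a partition $L_r=L'\sqcup L''$ such that
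\[
2^{|L'|}\ge|S_{4r+3}|^2\,(|T|+1),\qquad 2^{|L''|}\ge|D|.
\]
Encode the triples $(u_1,u_2,t)\in S_{4r+3}\times S_{4r+3}\times(T\sqcup\{*\})$ by distinct elements of $\{0,1\}^{L'}$. The {\it block} of a triple is the pattern on $S_r$ which equals $1$ on $J$, equals the code of the triple on $L'$, and equals $0$ elsewhere. Choose also a map $A^{L''}\to D$ whose restriction to $\{a_0,a_1\}^{L''}$ is surjective.

For $y\in B^G$, let $P(y)$ be the set of $g$ such that $y$ has a block centred at $g$, and no block centred at any other point of $gS_{2r}$. The balls $gS_r$, $g\in P(y)$, are disjoint. If the block at $g$ encodes $(u_1,u_2,t)$, give $g$ the label $t$. Put $p_dg=gu_d$ if $gu_d\in P(y)$, and $p_dg=g$ otherwise. This makes $P(y)$ a network.

Given $x\in A^G$, with $y=q\circ x$, define $c:P(y)\to D$ by applying the chosen map to the pattern of $x$ on $gL''$. Call $g\in P(y)$ {\it faulty} if one of {\bf (C1)}--{\bf (C3)} fails at $g$. Let $\tau(x)$ equal $1$ on $gS_r$ for every faulty $g$, and equal $y$ elsewhere. Then $\tau$ is a cellular automaton, computable from $M$.

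If $M$ does not halt and $y\in B^G$, then $P(y)$ has a certificate, by Proposition \ref{certificate}. The sets $gL''$, $g\in P(y)$, are disjoint, and $y=0$ on them. Using $a_0$ and $a_1$, we can therefore lift $y$ to a configuration $x$ which encodes the certificate. Then $\tau(x)=y$.

If $M$ halts, let $Y$ be an $r$-net, and join distinct points of $Y$ when their distance is at most $4r+3$. This graph has unbounded tree-width, by {\bf (W1)} and Lemma \ref{coarse} applied to a nearest point map $G\to Y$. Let $P\subset Y$ be the obstruction given by Lemma \ref{wall}. Let $y^*$ have the block of $(g^{-1}p_1g,\,g^{-1}p_2g,\,t(g))$ at each $g\in P$, and be $0$ elsewhere. By Lemma \ref{markers}, the network determined by $y^*$ is $P$, and $y^*$ is not identically $1$ on any ball of radius $r$. A preimage $x$ of $y^*$ would thus have no faulty point. It would satisfy $q\circ x=y^*$ and provide a certificate for $P$, which is impossible.
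\end{proof}

\begin{proposition}\label{doubling}
If $G$ is non-amenable, there is a surjective cellular automaton $\rho:A^G\to(A\times A)^G$.
\end{proposition}

\begin{proof}
Let $\lambda$ satisfy (\ref{expansion}). Given $r$, let $m$ be the least integer with $\lambda^m\ge2|S_{2r+1}|$, and put $\ell=m+2r+1$. Then $\ell=O(r)$. By (\ref{growth}), we may fix $r$ so that $2^{|L_r|-1}\ge|S_\ell|^2$.

Let $Y$ be an $r$-net. If $F\subset Y$ is finite, then $FS_m\subset(Y\cap FS_\ell)S_{2r+1}$, and so
\[
|Y\cap FS_\ell|\ge\frac{\lambda^m|F|}{|S_{2r+1}|}\ge2|F|.
\]
Hall's theorem gives injections $\phi_0,\phi_1:Y\to Y$, with disjoint images, such that $h^{-1}\phi_i(h)\in S_\ell$ for all $h\in Y$. For a binary word $w$, let $\phi_w$ be the corresponding composition. Distinct words of the same length give injections with disjoint images.

Choose distinct binary words $w(u,i)$ of a common length, indexed by $S_{2r+1}\times\{1,2\}$. Order $S_{2r+1}$, and for $g\in G$ let $u_g$ be its first element with $gu_g\in Y$. Define
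\[
\iota:G\times\{1,2\}\to Y,\qquad\iota(g,i)=\phi_{w(u_g,i)}(gu_g).
\]
The value $\iota(g,i)$ determines both $(u_g,i)$ and $gu_g$, so $\iota$ is injective.

Fix $l_0\in L_r$, and encode the elements of $S_\ell\times S_\ell$ by distinct binary patterns on $L_r\setminus\{l_0\}$. Call $x\in A^G$ {\it admissible} if it equals $1$ on $YJ$, equals $0$ outside $Y(J\cup L_r)$, and shows the code of $(h^{-1}\phi_0(h),h^{-1}\phi_1(h))$ on $h(L_r\setminus\{l_0\})$ for every $h\in Y$. The values on $Yl_0$ are unrestricted.

For arbitrary $x\in A^G$, compute the $i$th coordinate of $\rho(x)(g)$ as follows. Find the first $u\in S_{2r+1}$ such that $x=1$ on $guJ$. Starting at $gu$, make the moves prescribed by $w(u,i)$, reading each displacement from the code at the current point. If $h$ is the final point, output $x(hl_0)$. If any step is undefined, output $0$. This procedure inspects only a bounded neighbourhood of $g$ and commutes with translations, so it defines a cellular automaton.

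If $x$ is admissible, Lemma \ref{markers} shows that the output is $x(\iota(g,i)l_0)$. Since $\iota$ is injective, these values can be prescribed independently. Thus $\rho$ is surjective.
\end{proof}

It remains to prove Theorem \ref{fixedtheorem} when $G$ is non-amenable. Choose $n$ with $|A|^n>|B|$. Repeated application of $\rho$ to one coordinate gives a fixed surjective cellular automaton $\rho_n:A^G\to(A^n)^G$. An automaton $\tau:(A^n)^G\to B^G$ is surjective if and only if $\tau\circ\rho_n$ is. A description of $\tau\circ\rho_n$ is obtained from one of $\tau$ by concatenating words and composing tables. The result follows from Proposition \ref{larger}. \qed

\begin{remark}
If $G$ is amenable and $|A|<|B|$, then counting patterns on F\o lner sets shows that no cellular automaton $A^G\to B^G$ is surjective. If $G$ is virtually free, surjectivity is decidable for all $A$ and $B$, because it is expressed by a monadic second order sentence \cite{MS}. The only case not covered is therefore that of an amenable group which is not virtually free, with $|A|=|B|\ge2$. Our argument does not settle this case, and it gives no information about the injectivity problem.
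\end{remark}

\section{Tessellations of the hyperbolic plane}\label{hyperbolic}

Let $p,q\ge3$ be integers with $1/p+1/q<1/2$. The tessellation $\{p,q\}$ of the hyperbolic plane consists of regular $p$-gons, with $q$ of them at each vertex. Let $X_{p,q}$ be the graph whose vertices are the tiles, two tiles being adjacent if they share a side. In a cellular automaton on $\{p,q\}$, each tile is updated according to its own state and those of the adjacent tiles. One may fix a numbering of the sides of every tile, or require the rule to be invariant under rotations. An isotropic automaton on $X_{p,q}$ is allowed under either convention.

\begin{corollary}\label{plane}
Surjectivity is undecidable for cellular automata on $\{p,q\}$, even for rules which are invariant under all permutations of the neighbours.
\end{corollary}

\begin{proof}
The symmetry group $G$ of the tessellation acts transitively on the vertices of $X_{p,q}$, with finite stabilizers. An orbit map $G\to X_{p,q}$ is therefore a quasi-isometry with fibres of bounded size. The group $G$ has a subgroup of finite index which is the fundamental group of a closed hyperbolic surface. Hence $G$ is non-amenable and is not virtually free.

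By {\bf (W1)} and Lemma \ref{coarse}, the graph $X_{p,q}$ has unbounded tree-width. It is non-amenable, since this property is a quasi-isometry invariant of connected graphs of bounded degree \cite[Section 4]{Wo}. Now apply Theorem \ref{graphs}.
\end{proof}

\begin{example}
The tessellations $\{5,4\}$ and $\{7,3\}$ are the pentagrid and the ternary heptagrid. For these, Corollary \ref{plane} answers the question left open at the end of \cite{Ma}.
\end{example}

\end{document}
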